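# Self-induced and induced transparencies of superlattices with a microscopic collision integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transparency of one-, two- and three-dimensional superlattices in a high-frequency field is analyzed with the nonlinear Boltzmann equation. Impurity, phonon and electron-electron collisions and Pauli blocking are retained, and no relaxation time is introduced. We prove that the current amplitude is proportional to the miniband narrowing factor, up to a remainder quadratic in such factors. Consequently, energy-dependent scattering displaces self-induced transparency but does not destroy it. In one dimension, transparency occurs within $O(m^{-1/2})$ of the $m$th dynamic localization amplitude for every large $m$, and a solvable model attains this order. In two and three dimensions, complete transparency occurs near almost every high localization point. Nearly rectangular fields produce it at a dimensionless amplitude close to $\pi$. We also give an example in which an orthogonal field of another frequency induces transparency.

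## I. Introduction

The narrow minibands of semiconductor superlattices [1] make their response nonlinear at modest electric fields. A harmonic field of amplitude $E$ and frequency $\omega$ multiplies the width of a sinusoidal miniband by $J_0(g)$, where $g=eEd/\hbar\omega$ and $d$ is the superlattice period. At the zeros of $J_0$ the miniband collapses and a collisionless electron has no mean velocity. This is *dynamic localization* [2,3]. A related macroscopic effect is *self-induced transparency*, in which all harmonics of the stationary current vanish together in the limit of rare collisions [4,5]. For a constant relaxation time the two effects occur at the same fields, although their origins differ [6].

Romanov, Romanova, Mourokh and Horing [7] extended the theory to two and three dimensions using three constant relaxation times. They found that transparency along one axis is displaced from localization, whereas complete transparency coincides with complete localization. They also found that an orthogonal field of another frequency modulates the current but cannot cancel it. Their solution relies on a closed set of balance equations. Referring to Ref. [6], they noted that energy-dependent times break this closure, and that transparency is then absent even at complete localization.

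Later work treated multifrequency fields and nonsinusoidal minibands [8], and strong elastic scattering [9], again with constant relaxation times. Microscopic collision integrals have been used in numerical studies of superlattice transport [10] and in Floquet kinetic equations [11]. For one-body collisions with Pauli blocking, convergence to a unique stationary state is known even without detailed balance [12]. To our knowledge, however, the existence of transparency has not been established for a general collision integral.

Here we establish it. The obstacle is that all harmonics of the distribution function are coupled, and electron-electron collisions couple them nonlinearly. We control them with an entropy inequality in which elastic and electron-electron collisions enter with a favorable sign, whatever their strength. The zeros of the current then follow from a sign argument.

Section II treats the stationary state and relates its current to the miniband narrowing. Section III applies this relation to a monochromatic field, and Section IV to orthogonal fields of different frequencies. Section V summarizes the results and their limits.

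## II. General Relations

We measure wave vectors in units of $1/d$, so that the minizone is the torus $[-\pi,\pi]^\mu$, with $\mu=1,2,3$. Each integral over a wave vector component is normalized to unit measure. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the $L^2$ norm and scalar product, and a prime denotes evaluation at $\mathbf k'$. The dispersion law and the kinetic equation are

$$
\varepsilon=\frac\Delta2\sum_{\alpha=1}^\mu(1-\cos k_\alpha),\qquad
\frac{\partial f}{\partial t}+\boldsymbol\Omega(t)\cdot\frac{\partial f}{\partial\mathbf k}=C[f],\qquad
\boldsymbol\Omega=\frac{ed\,\mathbf E}{\hbar}. \tag{1}
$$

We fix the filling $n\in(0,1)$ and put $q=n(1-n)$. Let $X$ be the set of distributions with $0\le f\le1$ and $\int f=n$. The collision integral is

$$
C[f]=\int\!\big[W(\mathbf k,\mathbf k')f'(1-f)-W(\mathbf k',\mathbf k)f(1-f')\big]d\mathbf k'+\int U\,\Pi\;d\mathbf k_2\,d\mathbf k_3\,d\mathbf k_4, \tag{2}
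$$

$$
\Pi=f_3f_4(1-f_1)(1-f_2)-f_1f_2(1-f_3)(1-f_4),\qquad \mathbf k_1=\mathbf k .
$$

Here $W\ge0$ is the rate of the transition $\mathbf k'\to\mathbf k$ due to impurities and phonons. The electron-electron rate $U\ge0$ includes Umklapp processes. It is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(1,2)\leftrightarrow(3,4)$. Both kernels may contain delta functions.

Let $W_\pm=[W(\mathbf k,\mathbf k')\pm W(\mathbf k',\mathbf k)]/2$. Let $U_j(\mathbf k_1,\mathbf k_j)$, $j=2,3,4$, be the symmetric kernel obtained by integrating $U$ over the other two momenta. We define

$$
s(\mathbf k)=2\int W_-\,d\mathbf k',\qquad s_\alpha=\int s\cos k_\alpha\,d\mathbf k , \tag{3}
$$

so that $C[n]=qs$ and $\int s=0$. The following properties are assumed throughout.

- **(A1)** $W$ and $U$ are invariant under inversion of all momenta.
- **(A2)** $\int W_+d\mathbf k'$ is bounded and $s$ is continuous. For every $\mathbf k$, the functions $W_-(\mathbf k,\cdot)$ and $U_j(\mathbf k,\cdot)$ have norm at most $\kappa$.
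- **(A3)** There is a $\gamma>0$ such that $\frac12\iint W_+(v-v')^2\ge\gamma\|v\|^2$ whenever $\int v=0$. We take $\kappa\ge\gamma$.
- **(A4)** $s_\alpha\ne0$ for each $\alpha$.

Property (A3) says that collisions mix the minizone, and it holds in particular if $W_+\ge\gamma$. Property (A4) says that the lattice cools a uniform distribution. Indeed, $\sum_\alpha s_\alpha=(2/\Delta)\iint W_-(\varepsilon'-\varepsilon)$. By detailed balance this is positive unless $W$ is purely elastic, and square or cubic symmetry then gives $s_\alpha>0$.

Property (A2) holds for continuous (broadened) transition rates. In three dimensions, impurity and electron-electron collisions with bounded matrix elements may also conserve energy exactly. The impurity rate is then bounded by a multiple of the density of states. Likewise, $U_j$ is bounded by a multiple of the probability density of $\sum_\alpha B_\alpha\cos\vartheta_\alpha$, with independent uniform phases. Here $B_\alpha$ is $\Delta|\cos\frac12(k_{1\alpha}+k_{2\alpha})|$ for $j=2$, and $\Delta|\sin\frac12(k_{1\alpha}-k_{j\alpha})|$ otherwise. Since $J_0\in L^3$, Hölder's inequality bounds this density by

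$$
\frac1{2\pi}\int_{-\infty}^{\infty}\prod_\alpha|J_0(B_\alpha x)|\,dx\le\text{const}\,(B_1B_2B_3)^{-1/3},
$$

which is square integrable. In this case only the phonon lines need a finite width.

As in Ref. [7], we pass to the frame that oscillates with a collisionless electron. Let $\dot{\mathbf A}=\boldsymbol\Omega$, $(T_{\mathbf a}F)(\mathbf k)=F(\mathbf k+\mathbf a)$ and $F=T_{\mathbf A(t)}f$. Then

$$
\partial_tF=T_{\mathbf A(t)}C[T_{-\mathbf A(t)}F]. \tag{4}
$$

We consider fields for which the distribution $p$ of the values of $\mathbf A(t)$ is symmetric under $\mathbf A\to-\mathbf A$. A bar denotes the average over $p$. For an integer vector $\mathbf l$, the real number

$$
\chi(\mathbf l)=\overline{e^{i\mathbf l\cdot\mathbf A}} \tag{5}
$$

is the factor by which the field multiplies a hopping amplitude of range $\mathbf l$. Complete dynamic localization means $\chi(\mathbf e_\alpha)=0$ for all unit lattice vectors $\mathbf e_\alpha$.

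In the limit of rare collisions Eq. (4) is replaced by its average,

$$
\partial_tF=\bar C[F]. \tag{6}
$$

The operator $\bar C$ has the form (2), with $\bar W=\overline{W(\mathbf k+\mathbf A,\mathbf k'+\mathbf A)}$ and similarly for $\bar U$. It inherits (A1)–(A3) with the same constants. The Fourier coefficients of $\bar s$ are those of $s$ multiplied by $\chi(\mathbf l)$.

We call a field *admissible* in either of two cases:

- **(a)** $\sup|\bar s|\le\zeta$, where $\zeta=\sqrt q\,\gamma^2/64\kappa$;
- **(b)** $U=0$ and $0<w_1\le W\le w_2$, in which case we take $\gamma=w_1$.

Case (b) places no restriction on the field. Case (a) holds, whatever the collision strength, once finitely many of the $\chi(\mathbf l)$, $\mathbf l\neq0$, are small enough. This is because $s$ is a uniform limit of trigonometric polynomials of zero mean, and averaging does not increase the maximum modulus.

**Theorem 1.** *For an admissible field, Eq. (6) has a unique stationary solution $F_*\in X$, which is even in $\mathbf k$. Any two solutions in $X$ satisfy*

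$$
\|F(t)-\tilde F(t)\|\le Ke^{-\gamma t/2}\|F(0)-\tilde F(0)\| . \tag{7}
$$

*If the field has period $2\pi/\omega$ with $\omega\ge\gamma$, every solution in $X$ of the exact equation (4) satisfies*

$$
\|F(t)-F_*\|\le Ke^{-\gamma t/2}+K'/\omega . \tag{8}
$$

*The constants $K$ and $K'$ do not depend on the field.*

*Proof.* By (A2), $C$ and $\bar C$ are Lipschitz on $X$, with a common constant $\Lambda$. Each conserves $n$ and has the form $(\text{gain})(1-F)-(\text{loss})F$, with bounded nonnegative gain and loss. Both flows therefore exist and preserve $X$.

We need a bound on the second derivative, valid for $C$ and $\bar C$ at all points of $X$:

$$
\|C''(v,\delta)\|\le16\kappa\|v\|\,\|\delta\| . \tag{9}
$$

The one-body term equals $\int W_+(f'-f)+\int W_-(f+f'-2ff')$ and contributes at most $4\kappa$. The function $\Pi$ is linear in each $f_i$, and its mixed second derivatives lie in $[-1,1]$. The remaining contribution is thus bounded by twelve terms $\int U|v_i||\delta_j|$ with $i\ne j$. If $i=1$, such a term is at most $\kappa\|\delta\||v(\mathbf k)|$, and similarly if $j=1$. Otherwise it is at most $(U_iv^2)^{1/2}(U_j\delta^2)^{1/2}$, where the kernels act as integral operators and $\|U_iv^2\|\le\kappa\|v\|^2$. Each term therefore has norm at most $\kappa\|v\|\|\delta\|$, which gives (9).

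*Case (a).* Put $u=F-n$ and

$$
H=\int\Big[F\ln\frac Fn+(1-F)\ln\frac{1-F}{1-n}\Big]d\mathbf k .
$$

The standard bounds on relative entropy give $2\|u\|^2\le H\le\|u\|^2/q\le1$. Electron-electron collisions do not increase $H$, by the $H$-theorem [13], which uses only the symmetries of $\bar U$. With $x=F'(1-F)$ and $y=F(1-F')$, the one-body collisions contribute $\iint\bar W\,x\ln(y/x)$ to $\dot H$. Now

$$
x\ln\frac yx\le2\sqrt{xy}-2x=(y-x)-(\sqrt y-\sqrt x)^2\le(F-F')-(F-F')^2,
$$

because $y-x=F-F'$ and $\sqrt x+\sqrt y\le1$. Using (A3), we obtain

$$
\dot H\le\langle\bar s,u\rangle-2\gamma\|u\|^2\le\frac{\|\bar s\|^2}{4\gamma}-\gamma qH . \tag{10}
$$

Set $r=\gamma/64\kappa$. Integration of (10) gives

$$
\|u(t)\|^2\le\tfrac12e^{-\gamma qt}+r^2/8 .
$$

The calculation applies to initial data bounded away from 0 and 1, and its result extends to all of $X$ by continuity. Thus every solution lies in the ball $\|u\|\le r$ after the time $t_0=(2/\gamma q)\ln(1/r)$.

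For real $\delta$, linearization at the uniform state gives

$$
\langle\delta,\bar C'[n]\delta\rangle=-\frac12\iint\bar W_+(\delta-\delta')^2+\frac{1-2n}2\int\bar s\,\delta^2-\frac q4\int\bar U(\delta_1+\delta_2-\delta_3-\delta_4)^2 . \tag{11}
$$

By (9), for $\int\delta=0$ and any $F\in X$ in the ball,

$$
\langle\delta,\bar C'[F]\delta\rangle\le-(\gamma-\zeta/2-16\kappa r)\|\delta\|^2\le-\tfrac\gamma2\|\delta\|^2 . \tag{12}
$$

The ball is convex, so two solutions approach each other at the rate $\gamma/2$ after $t_0$. This proves (7) with $K=e^{(\Lambda+\gamma/2)t_0}$.

*Case (b).* We use the familiar $L^1$ contraction of the Pauli equation (compare Ref. [12]). With $\hat F=(F+\tilde F)/2$, the difference $\delta=F-\tilde F$ obeys

$$
\partial_t\delta=\int[R(\mathbf k,\mathbf k')\delta'-R(\mathbf k',\mathbf k)\delta]\,d\mathbf k',\qquad
R(\mathbf k,\mathbf k')=\bar W(\mathbf k,\mathbf k')(1-\hat F)+\bar W(\mathbf k',\mathbf k)\hat F .
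$$

Here $w_1\le R\le w_2$. Since $\int\delta=0$, the constant part $w_1$ of $R$ contributes $-w_1\delta$. The nonnegative remainder cannot increase $\|\delta\|_1$, so $\|\delta\|_1$ decays at least as $e^{-w_1t}$. Also $d\|\delta\|/dt\le-w_1\|\delta\|+w_2\|\delta\|_1$. Hence $\|\delta(t)\|\le(1+w_2t)e^{-w_1t}\|\delta(0)\|$, which implies (7).

In both cases the evolution over a sufficiently long time is a strict contraction of $X$. Its unique fixed point commutes with the flow and is therefore stationary. It is even by (A1) and uniqueness.

Finally we apply the usual averaging argument [14]. Over one period $t_p=2\pi/\omega$, a solution changes by $O(t_p)$. The exact and averaged evolutions from the same state therefore differ by $O(t_p^2)$. Propagating these errors with (7) and summing gives $O(t_p^2)\sum_jKe^{-\gamma jt_p/2}=O(t_p)$. This proves (8). ∎

Two consequences will be used below. Applying (7) to a solution and its time translate gives $\|\partial_tF(t)\|\le Ke^{-\gamma t/2}\|\bar C[F(0)]\|$. Integration over time then yields

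$$
\|F-F_*\|\le K_0\|\bar C[F]\|\quad\text{for all }F\in X,\qquad K_0=2K/\gamma . \tag{13}
$$

In particular, $F_*$ depends continuously on $p$, because translations are continuous in $L^2$. Second, the linearized flow at $F_*$ also obeys (7), by (12) or by the calculation of case (b). Its generator is therefore invertible on functions of zero mean, and the inverse has norm at most $K_0$.

The current is $j_\alpha=j_0\int f\sin k_\alpha\,d\mathbf k$, with a constant $j_0$. Since $F_*$ is even, the stationary current is

$$
j_\alpha(t)=j_0\,a_\alpha\sin A_\alpha(t),\qquad a_\alpha=\int F_*\cos k_\alpha\,d\mathbf k . \tag{14}
$$

*Complete transparency* means that $a_\alpha=0$ in every driven direction. For a periodic field, Eq. (8) then bounds the exact current by $O(1/\omega)$ after the transient.

To evaluate $a_\alpha$, let $G$ be either the whole minizone or the $k_1$ axis, and suppose that $\mathbf A(t)\in G$. For the axis, $\mathbf l$ below is a single integer and $\alpha=1$. Let $p_0$ be the uniform distribution on $G$. If $G$ is the whole minizone, $p_0$ gives $\bar s=0$ and is always admissible.

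**Theorem 2.** *Let $p_0$ be admissible. There are real constants $c_\alpha$ and summable weights $b_{\mathbf l}\ge0$, independent of the field, such that every admissible field satisfies*

$$
\big|a_\alpha-c_\alpha\chi(\mathbf e_\alpha)\big|\le\sum_{\mathbf l\ne0}b_{\mathbf l}\,\chi(\mathbf l)^2 . \tag{15}
$$

*If $G$ is the whole minizone, then $c_\alpha=qs_\alpha/\Gamma_\alpha\ne0$, where*

$$
\Gamma_\alpha=\iint W_+[1-\cos(k_\alpha-k'_\alpha)]+\frac q4\int U\,\big|e^{ik_{1\alpha}}+e^{ik_{2\alpha}}-e^{ik_{3\alpha}}-e^{ik_{4\alpha}}\big|^2 . \tag{16}
$$

*Proof.* Let $F_0$ be the stationary state for $p_0$. By uniqueness it is invariant under translations in $G$. Let $P_{\mathbf l}$ project onto the $\mathbf l$th Fourier harmonic along $G$. Put $L=C'[F_0]$ and $v=F_*-F_0$. Stationarity of $F_0$ means $P_0C[F_0]=0$. Since $T_{\mathbf a}P_{\mathbf l}=e^{i\mathbf l\cdot\mathbf a}P_{\mathbf l}$, the equation $\bar C[F_0+v]=0$ reads

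$$
\sum_{\mathbf l\ne0}\chi(\mathbf l)P_{\mathbf l}C[F_0]+\sum_{\mathbf l,\mathbf l'}\chi(\mathbf l-\mathbf l')P_{\mathbf l}LP_{\mathbf l'}v+\mathcal N=0, \tag{17}
$$

where $\|\mathcal N\|\le8\kappa\|v\|^2$ by (9). The first sum is $\bar C[F_0]$, so (13) gives

$$
\|v\|^2\le K_0^2\sum_{\mathbf l\ne0}\chi(\mathbf l)^2\|P_{\mathbf l}C[F_0]\|^2 . \tag{18}
$$

The operator $D=\sum_{\mathbf l}P_{\mathbf l}LP_{\mathbf l}$ generates the linearized flow for $p_0$. Hence there is a $\psi_\alpha$ in the range of $P_{\mathbf e_\alpha}$ with $D^*\psi_\alpha=-e^{ik_\alpha}$ and $\|\psi_\alpha\|\le K_0$. Take the scalar product of (17) with $\psi_\alpha$. The term $\mathbf l'=\mathbf e_\alpha$ equals $-a_\alpha$, so

$$
a_\alpha=\chi(\mathbf e_\alpha)\langle\psi_\alpha,C[F_0]\rangle+\sum_{\mathbf l\ne0}\chi(\mathbf l)\langle P_{\mathbf e_\alpha-\mathbf l}L^*\psi_\alpha,v\rangle+\langle\psi_\alpha,\mathcal N\rangle . \tag{19}
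$$

Define $c_\alpha=\mathrm{Re}\langle\psi_\alpha,C[F_0]\rangle$. By orthogonality, the modulus of the sum in (19) is at most

$$
\tfrac12\sum_{\mathbf l\neq0}\chi(\mathbf l)^2\|P_{\mathbf e_\alpha-\mathbf l}L^*\psi_\alpha\|^2+\tfrac12\|v\|^2 .
$$

Together with (18), this proves (15) with

$$
b_{\mathbf l}=\tfrac12\sum_\alpha\|P_{\mathbf e_\alpha-\mathbf l}L^*\psi_\alpha\|^2+\big(\tfrac12+8\kappa K_0\big)K_0^2\|P_{\mathbf l}C[F_0]\|^2 .
$$

These weights are summable by Parseval's identity.

For the whole minizone, $F_0=n$ and $\psi_\alpha=e^{ik_\alpha}/\Gamma_\alpha$, with $\Gamma_\alpha=-\langle e^{ik_\alpha},Le^{ik_\alpha}\rangle$. This number is real by (A1). Applying (11), without bars, to $\cos k_\alpha$ and $\sin k_\alpha$ gives (16), and (A3) gives $\Gamma_\alpha\ge\gamma$. ∎

Equation (15) takes the place of the closed balance equations. The field drives the first harmonic directly through one factor $\chi$. It can also drive another harmonic, which collisions then couple to the first, but this costs at least two such factors.

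We turn (15) into an existence criterion. Suppose that admissible fields depend continuously on amplitudes $g_\alpha$ ranging over a cube. For each $\alpha$, suppose that $\chi(\mathbf e_\alpha)$ has opposite signs on the two faces normal to the $g_\alpha$ axis, and that on these faces

$$
|c_\alpha\chi(\mathbf e_\alpha)|>\sum_{\mathbf l\ne0}b_{\mathbf l}\,\chi(\mathbf l)^2 . \tag{20}
$$

Then each continuous function $a_\alpha$ has opposite signs on its pair of faces. The Poincaré–Miranda theorem [15] states that such functions have a common zero in the cube. The cube therefore contains a point of complete transparency.

## III. Self-induced transparency

For a linearly polarized monochromatic field, $\mathbf A=\mathbf g\sin\omega t$ with $g_\alpha=eE_\alpha d/\hbar\omega$, and $\chi(\mathbf l)=J_0(\mathbf l\cdot\mathbf g)$. The localization points are $\mathbf g=(\xi_{m_1},\dots,\xi_{m_\mu})$, where $\xi_m$ is the $m$th positive zero of $J_0$. We use the classical bounds [16]

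$$
J_0(x)^2\le\frac2{\pi|x|},\qquad (m-\tfrac14)\pi<\xi_m<(m-\tfrac18)\pi . \tag{21}
$$

The large-argument form of $J_0'$ also shows that, for large $m$ and $0<h\le1$, the values $J_0(\xi_m\pm h)$ have opposite signs and

$$
|J_0(\xi_m\pm h)|\ge h/(3\sqrt{\xi_m}) . \tag{22}
$$

All unspecified constants below depend only on the collision integral and the filling.

**Theorem 3.**

*(i) For $\mu=1$ and every sufficiently large $m$, there is a transparency amplitude within $\mathrm{const}\cdot m^{-1/2}$ of $\xi_m$.*

*(ii) For $\mu=2,3$, let $M$ be large and $0<h\le1$. Consider the $M^\mu$ localization points with $M\le m_\alpha<2M$. All but a fraction*

$$
\mathrm{const}\cdot\frac{\ln M}{h\sqrt M} \tag{23}
$$

*of them have a point of complete transparency with $|g_\alpha-\xi_{m_\alpha}|\le h$ for all $\alpha$.*

*(iii) For $\mu=2,3$ and a field along the $k_1$ axis, suppose that (b) holds or that $\sup|\int s\,dk_1|<\zeta$. Then $a_1=c_1J_0(g)+O(1/g)$. If $c_1\ne0$, the conclusion of (i) holds.*

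*Proof.* In (i) and (iii), $\bar s\to\int s\,dk_1$ uniformly as $g\to\infty$, and this limit is zero in (i). Hence $p_0$ and all sufficiently strong fields are admissible. By (21), the right side of (15) is at most $(2/\pi g)\sum b_l$. By (22), condition (20) holds on the interval with $h=\text{const}\cdot m^{-1/2}$.

In (ii), $\mathbf l\cdot\mathbf g$ can be small although $\mathbf g$ is large, so we must count such resonances. Let $Y_{\mathbf l}$ be the maximum of $\chi(\mathbf l)^2$ over the cube of half-side 1 around a localization point $\boldsymbol\xi$. Let $l_\beta$ be a component of $\mathbf l\neq0$ of largest modulus. On that cube,

$$
|\mathbf l\cdot\mathbf g|\ge|\mathbf l\cdot\boldsymbol\xi|-3|l_\beta| .
$$

Vary $m_\beta$ with the other indices fixed. By (21), $\mathbf l\cdot\boldsymbol\xi$ changes monotonically, in steps larger than $2|l_\beta|$. For each integer $j\ge0$, at most two values of $m_\beta$ therefore satisfy $2j\le|\mathbf l\cdot\boldsymbol\xi|/|l_\beta|<2j+2$. For these values $Y_{\mathbf l}\le1$, and $Y_{\mathbf l}\le2/[\pi(2j-3)]$ if $j\ge2$. Summation shows that the mean of $Y_{\mathbf l}$ over the $M^\mu$ points is $O(M^{-1}\ln M)$, uniformly in $\mathbf l$.

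The mean of $\sum b_{\mathbf l}Y_{\mathbf l}$ is then also $O(M^{-1}\ln M)$. By (22), condition (20) holds on the cube of half-side $h$ if this sum is less than $\text{const}\cdot h/\sqrt M$. Markov's inequality bounds the fraction of failures by (23).

Admissibility can fail only if one of a fixed finite set of $Y_{\mathbf l}$ exceeds a fixed threshold. This excludes a further fraction $O(M^{-1}\ln M)$, which is absorbed in (23). ∎

Taking $h=M^{-1/2}\ln^2M$ shows that the displacement and the exceptional fraction tend to zero together. No restriction on temperature, or on the strength of electron-electron scattering, enters (i) or (ii) beyond (A1)–(A4).

The residual current of order $1/\omega$ cannot be eliminated at these fields. Multiplying (1) by $\cos k_\alpha$ and averaging over a long time shows that the mean of $\Omega_\alpha j_\alpha$ equals the mean of $j_0\int\cos k_\alpha\,C[f]\,d\mathbf k$. At the high transparency points of (i) and (ii), and for large $\omega$, Eqs. (8) and (18) show that $f$ is close to $n$. The latter mean is then close to $j_0qs_\alpha\ne0$. Since $|\Omega_\alpha|\le g_\alpha\omega$, the residual current is at least of order $1/(g_\alpha\omega)$.

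We next show that the displacement from localization is real. Take $n=1/2$, $U=0$ and

$$
W=\nu\,[1+V(\mathbf k)+V(\mathbf k')]\Big[1+\tanh\frac{\varepsilon'-\varepsilon}{2T_0}\Big], \tag{24}
$$

where $T_0$ is the lattice temperature in energy units. The function $V$ is continuous and even, has zero mean, satisfies $|V|<1/2$, and is invariant under the shift by $(\pi,\dots,\pi)$. This kernel obeys detailed balance and belongs to case (b).

Put $\theta=\Delta/4T_0$ and $\eta=\sum_\alpha\cos k_\alpha$. Then $s=2\nu\theta(1+V)\eta+O(\theta^3)$, and uniformly in the field

$$
F_*=\frac12+\frac\theta2\,\frac{\overline{(1+V)\eta}}{1+\bar V}+O(\theta^3). \tag{25}
$$

To verify this, denote the second term by $u$. It changes sign under the shift, so $\int u=\int\bar Vu=0$. Therefore

$$
\bar C[\tfrac12+u]=\tfrac14\bar s-\nu(1+\bar V)u-2u\int\bar W_-u'=O(\theta^3),
$$

and (13) gives (25).

Choose $V=\lambda\cos2k_1$ with $0<|\lambda|<1/2$. In one dimension this is a collision rate that depends quadratically on energy. The terms of $\eta$ with $\alpha\ne1$ do not contribute to $a_1$, and

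$$
\overline{(1+V)\cos k_1}=(1+\tfrac\lambda2)J_0(g_1)\cos k_1+\tfrac\lambda2J_0(3g_1)\cos3k_1 .
$$

For integer $j\ge0$, the mean of $\cos jx/(1+z\cos x)$ over $x$ is $(-\varrho)^j/\sqrt{1-z^2}$, where $\varrho=z/(1+\sqrt{1-z^2})$. We obtain $a_1=\theta Z(g_1,\lambda)+O(\theta^3)$, with

$$
Z(g,\lambda)=\frac{1-\varrho}{8\sqrt{1-z^2}}\Big[(2+\lambda)J_0(g)-\lambda\varrho\,J_0(3g)\Big],\qquad z=\lambda J_0(2g). \tag{26}
$$

The successive maxima of $|J_0|$ decrease, so $Z$ has the sign of $J_0$ at each extremum of $J_0$, including $g=0$. Thus $Z$ has a zero between any two consecutive extrema, including the first pair.

None of these zeros equals $\xi_m$. Indeed, (21) places $2\xi_m$ in $(\pi/2,3\pi/4)$ and $3\xi_m$ in $(\pi/4,5\pi/8)$, modulo $\pi$, and neither interval contains a zero of $J_0$. At any given point of complete localization, the current is therefore nonzero for small $\theta>0$. This holds in every dimension, so the coincidence found in Ref. [7] does not extend to general collision integrals.

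For large $m$,

$$
J_0(2\xi_m)J_0(3\xi_m)\simeq\frac{(-1)^m}{\sqrt3\,\pi\xi_m},\qquad J_0'(\xi_m)\simeq(-1)^m\sqrt{\frac2{\pi\xi_m}} .
$$

Since $\varrho\simeq z/2$, the zero $g_m$ of $Z$ satisfies

$$
g_m-\xi_m=\frac{\lambda^2}{2(2+\lambda)\sqrt{6\pi\xi_m}}\,[1+o(1)] . \tag{27}
$$

The order $m^{-1/2}$ in Theorem 3(i) is thus attained in the high-temperature limit of this model.

## IV. Transparency in orthogonal fields

We now let the field components along the crystal axes have different frequencies. The resonances of Section III disappear, and transparency becomes possible at moderate amplitudes. Let $y$ be the odd triangular wave of unit amplitude and period $2\pi$, which corresponds to a rectangular electric field. Let $y_N$ be its Fourier sum through the $N$th harmonic.

**Theorem 4.**

*(i) Let $A_\alpha=g_\alpha\sin(\omega_\alpha t-\delta_\alpha)$, with rationally independent frequencies. For large $M$, every localization point with $M\le m_\alpha<2M$ has a point of complete transparency within $\mathrm{const}\cdot M^{-1/2}$.*

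*(ii) For every $h>0$ there are an odd integer $N$ and amplitudes with $|g_\alpha-\pi|\le h$ such that the periodic field*

$$
A_\alpha(t)=g_\alpha\,y_N(N^{\alpha-1}\omega t) \tag{28}
$$

*is admissible and gives complete transparency.*

*Proof.* In (i), $\chi(\mathbf l)=\prod_\alpha J_0(l_\alpha g_\alpha)$. Hence $\chi(\mathbf l)^2\le\text{const}/M$ for all $\mathbf l\ne0$. The fields are admissible for large $M$, and (22) gives (20) with $h=\text{const}\cdot M^{-1/2}$.

For (ii), first take $A_\alpha=g_\alpha y(\omega_\alpha t)$ with rationally independent frequencies. Then

$$
\chi(\mathbf l)=\prod_\alpha\frac{\sin l_\alpha g_\alpha}{l_\alpha g_\alpha}. \tag{29}
$$

On the cube $|g_\alpha-\pi|\le h\le1$ we have $|\chi(\mathbf l)|\le h/2$ for all $\mathbf l\ne0$. On the two faces normal to the $g_\alpha$ axis, $\chi(\mathbf e_\alpha)$ has opposite signs and modulus at least $h/5$. After decreasing $h$ if necessary, condition (20) holds and $\sup|\bar s|<\zeta/2$ throughout the cube.

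The field (28) contains only odd harmonics, so its distribution $p$ is symmetric. As $N\to\infty$, $y_N\to y$ uniformly. Also, the time average of $\prod_\alpha\phi_\alpha(N^{\alpha-1}\omega t)$ tends to the product of the averages for any continuous $2\pi$-periodic functions $\phi_\alpha$. This is exact for trigonometric polynomials of degree less than $N$, and follows in general by uniform approximation.

Each $\chi(\mathbf l)$ therefore converges to (29), uniformly on the cube because its derivatives in $g_\alpha$ are bounded. The sum in (20) converges uniformly because $b_{\mathbf l}$ is summable, and $\bar s$ converges uniformly because $s$ is continuous. The strict inequalities thus persist for large $N$. ∎

Rectangular fields are known to localize electrons for an arbitrary dispersion law [8,17], and this suggested the choice (28). For the exact triangular waves with rationally independent frequencies and $g_\alpha=\pi$, Theorem 1 gives $F_*=n$. Transparency then holds for any dispersion law and any collision integral obeying (A1)–(A3). Theorem 4(ii) shows that, for the sinusoidal miniband, finitely many harmonics suffice.

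Finally, we ask whether an orthogonal field can cancel a current. In the model of Ref. [7] it cannot, because $a_1$ is $J_0(g_1)$ times a nonvanishing factor. Take $\mu=2$, harmonic fields of incommensurate frequencies, and the kernel (24) with

$$
V=\lambda\cos2k_1\cos2k_2,\qquad 0<|\lambda|<1/2 .
$$

This kernel has the full symmetry of the square lattice. The averages over the two fields factorize. In (25), the part proportional to $\cos k_2$ before averaging is odd under $k_2\to k_2+\pi$ and does not contribute to $a_1$. Hence

$$
a_1=\theta\int Z\big(g_1,\;\lambda J_0(2g_2)\cos2k_2\big)\,dk_2+O(\theta^3). \tag{30}
$$

Since $J_0(2\xi_1)<0<J_0(3\xi_1)$, Eq. (26) gives $Z(\xi_1,\lambda')>0$ for $0<|\lambda'|<1/2$. Fix $g_1$ slightly above $\xi_1$. At $g_2=0$ the integral in (30) is then positive. At $g_2=\xi_1/2$ it equals $J_0(g_1)/4$, which is negative.

For small $\theta>0$, continuity now gives a value $0<g_2<\xi_1/2$ at which $a_1=0$. The current along the first axis is nonzero without the orthogonal field, and it vanishes when that field has this amplitude. This is induced transparency, and it occurs near the first Bessel zero.

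## V. Summary

We have shown that superlattice transparency does not depend on the relaxation-time description. For a Boltzmann collision integral obeying (A1)–(A4), the current amplitude satisfies Eq. (15). In a monochromatic field, complete transparency exists near every high localization point in one dimension, and near almost every such point in two and three dimensions. Orthogonal fields of incommensurate frequencies remove the exceptions, and nearly rectangular fields give transparency at amplitudes close to $\pi$. Two conclusions of the three-time model [7] fail for general collisions: complete transparency need not coincide with complete localization, and an orthogonal field can cancel the current.

These results have definite limits.

- For a purely harmonic field, the general existence theorems concern high Bessel zeros, and our constants are far from optimal. Transparency near the first zero is established only for the model (24) at high temperature.
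- A field along a crystal axis in two or three dimensions requires the extra hypotheses of Theorem 3(iii).
- The finite-frequency estimate (8) is proved for periodic fields. For incommensurate frequencies, the results concern the averaged equation (6).
- As in Ref. [7], the treatment is semiclassical, with one miniband and a prescribed uniform internal field. Photon-assisted collisions [11] and instabilities of a self-consistent field [8] are not included.
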